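# Prescribing the population sizes at which a Brownian Fleming–Viot system becomes extinct: a random discharge approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Brownian Fleming–Viot system, $N$ particles diffuse in a bounded domain, and a particle that reaches the boundary jumps onto one of the others. The system becomes extinct if infinitely many jumps occur in finite time. Two particles never become extinct, while for each fixed $N\ge3$ a domain with extinction has recently been found. In this work we determine how extinction can depend on $N$ within a single domain. For every $d\ge2$ and every set $S\subset\{3,4,\dots\}$, we construct a domain in $\mathbb R^d$, smooth away from one boundary point, in which the system becomes extinct almost surely if $N\in S$ and lives forever otherwise. For $N\ge 3$ outside $S$ it is also exponentially ergodic. We first replace the boundary by a random discharge rate, and show that a periodic rate can drive each population size in a prescribed direction. The rate is then realized by small obstacles, and a comparison up to the first jump is iterated through all scales.

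## 1 Introduction

The law of a Brownian motion conditioned to remain in a bounded domain $D\subset\mathbb R^d$ is commonly approximated by the particle system of Burdzy, Hołyst and March [4]; see [5] for recent quantitative results. In this model, $N$ particles move independently until one of them hits $\partial D$. That particle is placed at the position of one of the other $N-1$ particles, chosen uniformly, and the motion resumes. If $T_1<T_2<\cdots$ are the jump times, this rule defines the process only up to

$$T_\infty=\lim_{n\to\infty}T_n ,$$

and the system is said to become *extinct* when $T_\infty<\infty$.

It was asserted in [4] that extinction never occurs, but the proof contains an error, and the question became Problem 6 of [3]. Non-extinction was later proved under regularity assumptions on $D$ [1, 8, 14]. Kwaśnicki [10] proved it in every bounded domain when $N=2$. Recently, Lin and Lu [11] answered the general question in the negative. For each fixed $N\ge3$ they constructed a domain $\Omega_N\subset\mathbb R^3$, a ball with countably many disjoint closed balls removed, in which $N$ particles can become extinct.

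In applications the domain is given and $N$ is chosen. One would therefore like to know the structure of the set

$$\mathcal E(D)=\{N\ge2:\ \mathbf P^x(T_\infty<\infty)>0\ \text{ for some }x\in D^N\}.$$

The classical results suggest that adding particles helps. The admissible Lipschitz constant in [1] increases with $N$, and for Bessel particles three may survive where two do not [9]. Bieniek, Burdzy and Pal [2] discussed whether a large $N$ always prevents extinction, and showed that it need not for diffusions with a very singular drift. They also asked whether $N$ particles can live forever while $N+1$ particles do not [2, Problem 2]. The results of [10, 11] give such an example for $N=2$. However, two particles are exceptional in every domain, so this example says nothing about monotonicity from $N=3$ on. To our knowledge, no restriction on $\mathcal E(D)$ other than $2\notin\mathcal E(D)$ is known.

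In this paper we show that there is no other restriction. In every dimension $d\ge2$, each subset of $\{3,4,\dots\}$ equals $\mathcal E(D)$ for some $D$. For instance, there is a planar domain in which the system becomes extinct exactly when $N$ is an odd prime.

Our strategy comes from the work of Liu, Wang, Xie, Zhang and Zhou [13] on the integrate-and-fire neuron. They compare a process that is reset at a hard wall with a process that is reset at a Poisson rate, the random discharge or soft wall model. The comparison is made only up to the first jump, and is then propagated by restarting at the jump times. We use this scheme in the opposite direction. The soft wall model has a generator with which one can compute, so we design it first and then build a hard wall that imitates it, one jump at a time.

Several other ingredients are borrowed. Small obstacles that act as a killing rate are classical [6, 15]. Perforated balls already appear in [11], and circulation in systems of more than two particles is the subject of [12]. We claim neither idea as new, although no result of [11, 12] is used. Transport in an asymmetric periodic medium is known as a ratchet effect [16], and our computation rests on the moment hierarchy of resampling models [7]. The new points are that the direction of transport can be prescribed independently for different $N$, and that the hard wall system can be controlled from every initial configuration, as a proof of non-extinction requires.

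The paper is organized as follows. Section 2 fixes the notation and states the main results. Section 3 contains the construction and the proofs, except for one finite computation given in the Appendix. Section 4 discusses what remains open. Constants $C$, $c_0$ may change from line to line and may depend on $d$, $S$ and $N$.

## 2 Preliminaries and main results

Brownian motion $B_t$ has generator $\Delta$, and $\tau$ is its exit time from $D$. For a starting point in $D$ the law of $\tau$ has no atoms, so two particles never die simultaneously. We write $X_t=(X^1_t,\dots,X^N_t)$ for the particle system, $\mathbf P^x$ and $\mathbf E^x$ for probability and expectation from $x$, and $\mathbb B(y,r)$ for an open ball. Let $x^{i\to j}$ be the configuration $x$ with $x_i$ replaced by $x_j$, and set

$$\theta=\frac1{N-1},\qquad R_iF(x)=\theta\sum_{j\ne i}F(x^{i\to j}).$$

We use two known results.

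**Proposition 2.1.**

(i) ([1, Section 5].) There is $c(N,d)>0$ such that $T_\infty=\infty$ a.s. in every bounded Lipschitz domain with Lipschitz constant less than $c(N,d)$. In particular, this holds in every bounded smooth domain.

(ii) ([10, Corollary 1.4].) If $N=2$, then $T_\infty=\infty$ a.s. in every bounded domain, from every initial configuration.

Our main result is the following.

**Theorem 2.2.** Let $d\ge2$ and $S\subset\{3,4,\dots\}$. There is a domain $D$, obtained from $\mathbb B(0,1)$ by removing the origin and a sequence of disjoint closed balls accumulating only at the origin, with the following properties.

(i) (Extinction.) If $N\in S$, there are $C,\alpha>0$ such that

$$\sup_{x\in D^N}\mathbf P^x(T_\infty>t)\le Ce^{-\alpha t},\qquad t\ge0 .$$

(ii) (Survival and mixing.) If $N\ge3$ and $N\notin S$, then $\mathbf P^x(T_\infty=\infty)=1$ for all $x\in D^N$. Moreover, there are a probability measure $\pi_N$ and $C,\alpha>0$ such that

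$$\sup_{x\in D^N}\|\mathbf P^x(X_t\in\cdot)-\pi_N\|_{TV}\le Ce^{-\alpha t},\qquad t\ge0 .$$

Together with Proposition 2.1(ii), this gives a complete classification.

**Corollary 2.3.** Let $d\ge2$. A set $S\subset\{2,3,\dots\}$ equals $\mathcal E(D)$ for some bounded domain $D\subset\mathbb R^d$ if and only if $2\notin S$.

**Remark 2.4.** The choice $S=\{N+1\}$ answers Problem 2 of [2] for every $N\ge2$, with Brownian particles. The choice $S=\{3,4,\dots\}$ gives one domain in which no large population survives.

The proof of Theorem 2.2 proceeds as follows.

- In Section 3.1 we compute the drift of the soft wall system in a periodic medium, and show that its sign can be prescribed for finitely many $N$ at once.
- In Section 3.2 we combine these media into one discharge rate that blows up at the origin, and construct Lyapunov functions.
- In Section 3.3 we define $D$ and compare the two walls for one particle.
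- In Section 3.4 we compare the two systems up to the first jump, and iterate.
- In Section 3.5 we remove the restrictions on the initial configuration, and Section 3.6 concludes.

## 3 The random discharge model and its realization by a hard wall

### 3.1 Drift in a periodic medium

Let $N\ge3$, and let $w(r)=\sum_{q\in\mathbb Z}\hat w(q)e^{\mathrm iqr}$ be a real trigonometric polynomial with $\hat w(0)=0$. Particles on the line that jump at rate $1+\varepsilon w$ have the generator $\mathcal L=\mathcal L_0+\varepsilon\mathcal B$, where

$$\mathcal L_0=\Delta+\sum_i(R_i-I),\qquad \mathcal B=\sum_q\hat w(q)\mathcal B_q,\qquad \mathcal B_q=\sum_ie^{\mathrm iqx_i}(R_i-I).$$

For a list $k=(k_1,\dots,k_m)$ of real numbers with $m\le N$, let $[k]$ be the average of $\exp(\mathrm i\sum_ak_ax_{j_a})$ over all distinct indices $j_1,\dots,j_m$. Let $k^{ab}$ be the list in which $k_a,k_b$ are merged into $k_a+k_b$. A particle of the tuple jumps either onto another particle of the tuple or onto one of the $N-m$ remaining ones. With $c=2\theta$, this gives

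$$\mathcal L_0[k]=-|k|^2[k]+c\sum_{a<b}\big([k^{ab}]-[k]\big),\tag{3.1}$$

$$\mathcal B_q[k]=2\theta\sum_{a<b}[k^{ab},q]+m\big(1-(m-1)\theta\big)[k,q]-\sum_a[k+qe_a].\tag{3.2}$$

The middle coefficient in (3.2) vanishes when $m=N$.

We use lists $k=(s+n_1,n_2,\dots,n_m)$ with integers $n_a$ and $|s|\le1/4$, and treat them as formal symbols. The order of $n_2,\dots,n_m$ is immaterial. Zeros among them are deleted, which does not change the function. We call $\sum_a n_a$ the *momentum* of $k$. The number

$$\omega(k)=\sum_an_a^2+2sn_1+c\binom m2$$

is at least $1/2$ unless $k=(s)$. Define a linear form $\ell$ and a linear map $G$ by $\ell[s]=1$, $G[s]=0$ and, for all other lists,

$$\ell[k]=\frac{c\sum_{a<b}\ell[k^{ab}]}{\omega(k)},\qquad G[k]=\frac{[k]+c\sum_{a<b}G[k^{ab}]}{\omega(k)}.\tag{3.3}$$

By (3.1) and induction on $m$,

$$(\mathcal L_0+s^2)Gf+f=\ell(f)[s].$$

Note that $G$ preserves momentum, $\mathcal B_q$ adds $q$ to it, and $\ell$ vanishes on lists of nonzero momentum. For $n=1,2,3$ put

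$$F_0=[s],\qquad F_n=G\mathcal BF_{n-1},\qquad \mu_n(s)=\ell(\mathcal BF_{n-1}),\qquad v_N(w)=\operatorname{Im}\mu_3'(0).$$

We write $\bar x$ for the mean of the coordinates of $x$.

**Lemma 3.1.** There are real functions $H_1,H_2,H_3$ on $\mathbb R^N$ such that

$$\mathcal L\big(\bar x+\varepsilon H_1+\varepsilon^2H_2+\varepsilon^3H_3\big)=\varepsilon^3v_N(w)+\varepsilon^4\mathcal BH_3.\tag{3.4}$$

Each $H_n$ is a finite sum of trigonometric polynomials and of their products with the differences $x_j-\bar x$. Its coefficients are polynomials in the Fourier coefficients of $w$.

*Proof.* By construction,

$$(\mathcal L_0+s^2)F_n+\mathcal BF_{n-1}=\mu_n(s)[s].\tag{3.5}$$

We claim that at $s=0$ we have $\mu_n=0$ and $F_n=0$ as a function, for $n\ge1$. Inductively $F_{n-1}$ is constant there, so $\mathcal L_0F_n=\mu_n(0)$. Evaluating the real and imaginary parts at their maxima and minima gives $\mu_n(0)=0$. If $F$ is either part, then $g=\max F-F\ge0$ satisfies $\Delta g-Ng\le0$ and has a zero, so $g\equiv0$ by the strong maximum principle. Thus $F_n$ is constant. Its mean over the torus is zero, because the range of $G$ is spanned by lists other than $(s)$. This proves the claim.

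Let $H_n=\operatorname{Im}\partial_sF_n|_{s=0}$, so that $H_0=\bar x$. For $n\ge1$, the claim shows that $H_n$ is unchanged if $F_n$ is first multiplied by $e^{-\mathrm is\bar x}$. This gives the stated form. Differentiating (3.5) yields

$$\mathcal L_0H_n+\mathcal BH_{n-1}=\operatorname{Im}\mu_n'(0).$$

Now $\mu_1=0$, since $\hat w(0)=0$. The rules (3.2) and (3.3) are invariant under a change of sign of all entries, so

$$\mu_2(s)=\sum_q|\hat w(q)|^2\,\ell\,\mathcal B_{-q}G\mathcal B_q[s]$$

is even. Since $\mathcal L_0\bar x=0$, we obtain (3.4). ∎

We now take $q_j=5^j$ and finite sums

$$w(r)=\sum_j\big(2b_j\cos q_jr+2a_j\sin2q_jr\big).\tag{3.6}$$

Three frequencies of $w$ add up to zero only when they are a permutation of $\pm(q_j,q_j,-2q_j)$. Therefore

$$\mu_3(s)=\mathrm i\sum_jb_j^2a_j\big(\Theta_{q_j}(s)-\Theta_{q_j}(-s)\big),$$

where

$$\Theta_q(s)=\ell\big(\mathcal B_{-2q}G\mathcal B_qG\mathcal B_q+\mathcal B_qG\mathcal B_{-2q}G\mathcal B_q+\mathcal B_qG\mathcal B_qG\mathcal B_{-2q}\big)[s].$$

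Let $\varphi_\theta(c)$ be the value of $\Theta_1'(0)$ when $c$ in (3.3) is regarded as a variable independent of $\theta$. Multiplying all entries by $q$ and $c$ by $q^2$ leaves $\ell$ unchanged and divides $G$ by $q^2$. Hence

$$v_N(w)=2\sum_jb_j^2a_j\,q_j^{-5}\,\varphi_\theta\big(2\theta q_j^{-2}\big).\tag{3.7}$$

The next lemma, proved in the Appendix, separates the different population sizes.

**Lemma 3.2.** For $0<\theta\le1/2$, the function $\varphi_\theta$ is rational, its poles lie in $[-8,0)$, and $-8$ is one of them.

**Proposition 3.3.** Given $M\ge3$, signs $\sigma_3,\dots,\sigma_M\in\{-1,1\}$ and an integer $J\ge0$, there is $w$ of the form (3.6), involving only indices $j\ge J$, such that $\sigma_Nv_N(w)>0$ for $3\le N\le M$.

*Proof.* Let $f_N(\xi)=\varphi_\theta(2\theta\xi)$ with $\theta=1/(N-1)$. The poles of $f_N$ lie in $[-4(N-1),0)$ and include the left endpoint. So $f_3,\dots,f_M$ are linearly independent: in a nontrivial combination, the leftmost pole belonging to the largest $N$ cannot cancel.

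A nonzero rational function has finitely many zeros. Hence the vectors $(f_N(q_j^{-2}))_{3\le N\le M}$, $j\ge J$, span $\mathbb R^{M-2}$. Choose finitely many that span, and take $b_j=1$ for those indices. By (3.7), the $a_j$ can be chosen so that $v_N(w)=\sigma_N$ for $3\le N\le M$. ∎

### 3.2 A singular discharge rate and its Lyapunov functions

From now on, $\sigma_N=1$ if $N\in S$ and $\sigma_N=-1$ otherwise. By Proposition 3.3, choose $w_3,w_4,\dots$ involving disjoint sets of indices $j$, such that $\sigma_Nv_N(w_M)>0$ for $N\le M$. Let $(\chi_M)_{M\ge3}$ be a smooth nonnegative partition of unity on $[3,\infty)$, with $\chi_M=0$ outside $(M-1,M+1)$. Set $w^u=\sum_M\chi_M(u)w_M$. By (3.7),

$$\sigma_Nv_N(w^u)=\sum_M\chi_M(u)^3\sigma_Nv_N(w_M)>0\qquad\text{for }u\ge N.$$

Write $\sigma=\sigma_N$, and let $\mathcal L_u$ and $H_n$ be associated with $w^u$. Define

$$Q(x)=\sum_{i<j}(x_i-x_j)^2,\qquad U_u=\sigma\sum_{n=1}^3\varepsilon^nH_n-\varepsilon^4Q.$$

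A direct calculation gives $\mathcal L_0Q=2N(N-1)-2\theta Q$. Also $|\mathcal BQ|\le CQ$ and $|\mathcal BH_3|\le C(1+\sqrt Q)$, with $C$ locally bounded in $u$. For small $\varepsilon$, (3.4) thus gives

$$\mathcal L_u(\sigma\bar x+U_u)\ge\varepsilon^3|v_N(w^u)|-C\varepsilon^4(1+\sqrt Q)+\theta\varepsilon^4Q\ge\tfrac\theta2\varepsilon^4(1+Q).\tag{3.8}$$

We fix a smooth function $\varepsilon(u)>0$ so small that (3.8) holds for all $3\le N\le u$, and that

$$W(u,r)=1+\varepsilon(u)w^u(r)\in[\tfrac12,\tfrac32].$$

There is a finite nondecreasing function $\Lambda(u)$ such that, for all $3\le N\le u$,

$$\varepsilon^{-4}\le\Lambda,\qquad|\partial W|\le\Lambda,\qquad|\partial U_u|\le\Lambda(1+Q),\qquad -U_u\ge\tfrac12\varepsilon^4Q-\Lambda .\tag{3.9}$$

Here $\partial$ is any derivative of order $0$ to $3$ in all variables, including $u$.

Choose $u(z)=\tilde u(\log z)$, where $\tilde u\ge3$ is smooth, nondecreasing and unbounded, with bounded derivatives of orders one to three. We let it grow so slowly that $\Lambda(u(z))\le\log z$ for large $z$. The first three derivatives of $u$ are then $O(1/z)$.

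The *depth* of a point $y\in\mathbb B(0,1)\setminus\{0\}$ is $z(y)=1/|y|$. Our discharge rate is

$$V(y)=z^4\,W(u(z),z),\qquad z=z(y).$$

It does not depend on $N$. It satisfies $\frac12z^4\le V\le\frac32z^4$, and $|\nabla V|\le z^7$ for large $z$. The soft wall system has the generator

$$\mathcal A=\Delta+\sum_iV(y_i)(R_i-I).$$

On functions of the depths $z_i=z(y_i)$ it reads

$$\mathcal A=\sum_iz_i^4\Big(\partial_i^2+\frac{3-d}{z_i}\partial_i+W(u(z_i),z_i)(R_i-I)\Big).\tag{3.10}$$

Fix $N\ge3$. For a configuration $y$, write $\bar z$ for the mean depth, $Q=Q(z_1,\dots,z_N)$ and $U=U_{u(\bar z)}(z_1,\dots,z_N)$. Define

$$\Phi=\sigma\bar z^{-1/2}-\tfrac12\bar z^{-3/2}U,\qquad\text{and, if }\sigma=-1,\qquad\Psi=\bar z-U.$$

For all large $\bar z$, (3.9) gives $-U\ge Q/(2\log\bar z)-\log\bar z$ and $|U|\le(1+Q)\log\bar z$. Consequently

$$\begin{aligned}&\Phi\ge(\sigma-\tfrac12)\bar z^{-1/2},&&\Psi\ge\bar z/2,\\ &\Phi\ge1\ \text{ if }Q>\bar z^{7/4},&&\Phi\le2\bar z^{-1/2}\ \text{ if }Q\le\bar z^{1/2}.\end{aligned}\tag{3.11}$$

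**Lemma 3.4.** If $\bar z$ is large and $Q\le\bar z^{7/4}$, then $\mathcal A\Phi\le-1$. When $\sigma=-1$, also $\mathcal A\Psi\le-1$.

*Proof.* Both functions have the form $F=f(\bar z)+\sigma f'(\bar z)U$ with $\sigma f'<0$, where $f(z)=\sigma z^{-1/2}$ or $f(z)=z$. Fix the configuration, and denote its mean depth by $m$. We compare $F$ with the frozen function

$$F^0=f(m)+f'(m)(\bar z-m)+\sigma f'(m)U_{u(m)}.$$

By (3.8) and (3.9),

$$\mathcal L_{u(m)}F^0\le-\frac{\theta\,|f'(m)|\,(1+Q)}{2\log m}.$$

A jump changes $\bar z$ by at most $\sqrt Q\le m^{7/8}$, and at most doubles $Q$. On $[m/2,2m]$ we have $f'',f'''=O(|f'(m)|/m)$ and $u',u''=O(1/m)$. Hence the jumps of $F-F^0$, and its first two derivatives at the given configuration, are

$$O\big(|f'(m)|\,m^{-1}(1+Q)^{3/2}\log m\big).$$

The jumps and first two derivatives of $F^0$ are $O(|f'(m)|(1+Q)\log m)$. By (3.10), the coefficients of $m^{-4}\mathcal A$ differ from those of $\mathcal L_{u(m)}$ by $O(m^{-1}(1+\sqrt Q)\log m)$. Altogether,

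$$m^{-4}\mathcal AF\le-|f'(m)|(1+Q)\Big(\frac\theta{2\log m}-Cm^{-1/8}\log^2m\Big).$$

Since $|f'(m)|\ge\frac12m^{-3/2}$, the lemma follows. ∎

### 3.3 The hard wall

For $n\ge2$, let $\delta_n=e^{-n^2}$. Consider the closed cubes of the grid $\delta_n\mathbb Z^d$ that are contained in the shell $\{n<z(y)<n+1\}$. If such a cube has center $b$, we call its inscribed ball $\mathbb B(b,R)$, $R=\delta_n/2$, a *cell*. On this cell we set

$$V_*(y)=\frac{V(b)}{|\mathbb B(0,1/2)|},\qquad h(y)=V_*(y)\int_{|y-b|}^R\frac{R^d-\rho^d}{d\,\rho^{d-1}}\,d\rho .$$

Outside all cells we set $V_*=h=0$. The mean of $V_*$ over the cube is $V(b)$, and the mean of $h$ is at most $CV(b)\delta_n^2$.

Since $d\ge2$, the function $h$ decreases radially from $+\infty$ to $0$ in each cell. Thus $\{h\ge1\}$ meets each cell in a smaller closed ball, which we call a *hole*. The domain of Theorem 2.2 is

$$D=\{y:\ 0<|y|<1,\ h(y)<1\}.$$

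It is open and connected and has the stated form. Away from the origin and the centers of the cells, $h$ is locally $C^{1,1}$ and $\Delta h=V_*$ a.e.

We call a quantity *negligible* if it is $O(e^{-kz})$ for every $k$ as $z\to\infty$, uniformly in the other variables. Such quantities are denoted by $\mathrm{neg}$.

**Lemma 3.5.** Let $y\in D$ have large depth $z$. Put $O=\mathbb B(y,z^{-5/4})$ and $s_*=\exp(-z^{3/2})$. For $s_*\le t\le z^{-4}$,

$$\mathbf E^y[h(B_t);B_t\in O\cap D]=\mathrm{neg},\tag{3.12}$$

$$\mathbf P^y(\tau\le t)\le h(y)+Cz^4t+\mathrm{neg},\tag{3.13}$$

$$\Big|\mathbf P^y(\tau\le t)-h(y)-\int_0^t\mathbf E^y[V(B_s);B_s\in O]\,ds\Big|\le Cz^4t\,\mathbf P^y(\tau\le t)+\mathrm{neg}.\tag{3.14}$$

*Proof.* Depths in $O$ lie in $[z/2,2z]$, so the cubes meeting $O$ have side at most $\delta=e^{-z^2/5}$. For $s\ge s_*$, the density of $B_s$ and its gradient are bounded by $Cs_*^{-(d+1)/2}$. This bound multiplied by $z^C\delta$ is negligible. Together with the bound on the mean of $h$, this gives (3.12).

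Let $\tau_O$ be the exit time from $O$. Then

$$\mathbf P^y(\tau_O\le z^{-4})\le C\exp(-z^{3/2}/C),$$

which is negligible. We apply Itô's formula to $h$ up to $t\wedge\tau\wedge\tau_O$. Since $h=1$ on the boundaries of the holes, (3.12) gives

$$\mathbf P^y(\tau\le t)=h(y)+\mathbf E^y\int_0^{t\wedge\tau\wedge\tau_O}V_*(B_s)\,ds+\mathrm{neg}.$$

This implies (3.13). Replacing the integral by $\int_0^tV_*(B_s)\mathbf 1_O(B_s)\,ds$ costs at most $Cz^4t\,\mathbf P^y(\tau\le t)+\mathrm{neg}$.

It remains to replace $V_*$ by $V$. Times $s<s_*$ contribute $O(z^4s_*)$, which is negligible. For $s\ge s_*$, use that $V_*$ has mean $V(b)$ on each cube, together with the gradient bounds on $V$ and on the density. The part of $O$ not covered by cubes contained in $O$ lies within distance $\sqrt d\,\delta$ of $O(z)$ spheres, so its volume is $O(z\delta)$. The total error is $O(z^C\delta s_*^{-(d+1)/2})$, which proves (3.14). ∎

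We record two consequences of (3.13) and (3.14). For fixed $\gamma\in(0,1]$ and large $z$,

$$\mathbf P^y(\tau\le\gamma z^{-4})\ge c_0\gamma.\tag{3.15}$$

For $e^{-2z}\le t\le e^{-z/2}$,

$$\mathbf P^y(\tau\le t)=tV(y)+O\big(h(y)+z^Ct^{3/2}\big).\tag{3.16}$$

### 3.4 Comparison up to the first jump, and iteration

Call $y\in D$ *clear* if $h(y)\le e^{-3z(y)}$. Call a configuration clear if all its points are. For a large constant $z_0$, depending on $N$, define

$$\mathcal G=\{\text{clear},\ \bar z\ge z_0,\ Q\le\bar z^{7/4}\},\qquad\mathcal R=\{\text{clear},\ \bar z\ge256z_0,\ Q\le\bar z^{1/2}\}.$$

A *step* from $y\in\mathcal G$ consists in running the Fleming–Viot system in $D$ until $T_1\wedge t$, where $t=e^{-\bar z}$. The jump is included if there is one. The step is *faulty* if one of the Brownian paths moves by $\rho=t^{1/3}$ during the step, or if the final configuration is not clear.

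Let $Y$ be the final configuration if the step is not faulty, and a cemetery state $\dagger$ if it is. Put $\Phi(\dagger)=1$ and $\Psi(\dagger)=0$.

**Lemma 3.6.** If $z_0$ is large, then $\mathbf E^y\Phi(Y)\le\Phi(y)-t/2$ for all $y\in\mathcal G$. When $\sigma=-1$, the same holds for $\Psi$.

*Proof.* Let $B^1,\dots,B^N$ be independent Brownian motions from $y_1,\dots,y_N$, with exit times $\tau_i$. We have $z_i\in[\frac23\bar z,\frac32\bar z]$, and hence $h(y_i)\le t^2$.

We first bound the probability of a faulty step. A displacement of size $\rho$ has probability $O(t^2)$. If particle $j$ is not killed, the step ends at the time

$$\zeta_j=t\wedge\min_{i\ne j}\tau_i,$$

which is independent of $B^j$. By (3.13), $\mathbf P(\zeta_j<t^2)\le C\bar z^4t^2$. Given $\zeta_j\ge t^2$, (3.12) and Markov's inequality show that $B^j_{\zeta_j}$ is a point of $D$ that is not clear with negligible probability. Every final position is of the form $B^j_{\zeta_j}$. So a step is faulty with probability $O(\bar z^4t^2)$.

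Let $F$ be $\Phi$ or $\Psi$. On the $\rho$-neighborhoods of $y$ and of the $y^{i\to j}$, the function $F$ and its derivatives up to order three are $O(\bar z^C)$. Let $\zeta$ be the minimum of $T_1$, $t$ and the first time of a displacement $\rho$. Since $\mathbf P(\zeta<t)=O(\bar z^4t)$, Dynkin's formula gives

$$\mathbf EF(B^1_\zeta,\dots,B^N_\zeta)=F(y)+t\Delta F(y)+O(\bar z^Ct\rho).$$

By (3.16) and independence, the step ends with the death of particle $i$ with probability $tV(y_i)+O(\bar z^Ct^{3/2})$. In the absence of a displacement $\rho$, the resulting jump changes $F$ on average by $(R_i-I)F(y)+O(\bar z^C\rho)$. Therefore

$$\mathbf E^yF(Y)=F(y)+t\mathcal AF(y)+O(\bar z^Ct^{4/3}),$$

and Lemma 3.4 completes the proof. ∎

**Proposition 3.7.** Let $z_0$ be large. There is a compact set $K\subset D^N$ such that the following holds for all $y\in\mathcal R$.

(i) If $N\in S$, then $\mathbf P^y(T_\infty\le1)\ge1/2$.

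(ii) If $N\notin S$, then with probability at least $1/2$ the system enters $K$ by time $1$ and before $T_\infty$.

*Proof.* Starting from $Y_0=y$, perform steps until the first index $\nu$ with $Y_\nu\notin\mathcal G$. Let $t_k=e^{-\bar z(Y_k)}$ for $k<\nu$. Every state visited, other than $\dagger$, has $\bar z\ge z_0/2$. By (3.11), Lemma 3.6 and the strong Markov property,

$$\Phi(Y_{k\wedge\nu})+3z_0^{-1/2}+\frac12\sum_{j<k\wedge\nu}t_j\tag{3.17}$$

is a nonnegative supermartingale, with initial value at most $4z_0^{-1/2}$. So $\sum_{j<\nu}t_j$ is finite a.s. For large $z_0$, it exceeds $1$ with probability at most $1/4$. In particular, $\bar z(Y_k)\to\infty$ a.s. on $\{\nu=\infty\}$.

(i) Here $\sigma=1$, and $\Phi(Y_{k\wedge\nu})$ is itself a nonnegative supermartingale. By (3.11) it starts below $\frac18z_0^{-1/2}$, while $\Phi(Y_\nu)\ge\frac12z_0^{-1/2}$ on $\{\nu<\infty\}$. Thus $\mathbf P(\nu<\infty)\le1/4$.

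With probability at least $1/2$, therefore, $\nu=\infty$ and all steps are completed by time $1$. On this event $\bar z$ is unbounded before time $1$. This requires infinitely many jumps, because finitely many Brownian paths stay away from the origin on a bounded time interval.

(ii) Here $\Psi(Y_{k\wedge\nu})$ is a nonnegative supermartingale, so it is a.s. bounded. Since $\Psi\ge\bar z/2$, it follows that $\nu<\infty$ a.s. By (3.17),

$$\mathbf P(\Phi(Y_\nu)\ge1)\le4z_0^{-1/2}\le\tfrac14.$$

If $\Phi(Y_\nu)<1$, then $Y_\nu$ is clear, with $z_0/2\le\bar z<z_0$ and $Q\le\bar z^{7/4}$. Such configurations lie in a compact subset $K$ of $D^N$. ∎

### 3.5 Arbitrary initial configurations

Proposition 3.7 does not apply when the particles are at very different depths, or very close to holes. We deal with these cases by letting one particle take over the population. A similar device is used in the proof of [2, Theorem 2].

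**Lemma 3.8.** For $x\in D^N$, $T>0$ and a Borel set $E\subset D$,

$$\mathbf P^x\big(T<T_\infty,\ X_T\in E^N\big)\ge\theta^{N-1}\,\mathbf P^{x_1}(\tau>T,\ B_T\in E)^N\prod_{i=2}^N\mathbf P^{x_i}(\tau\le T).$$

*Proof.* Let $B$ be the Brownian path initially followed by particle $1$. Put $A=\{\tau>T,\ B_T\in E\}$ and $M_t=\mathbf P(A\mid B_s,\,s\le t)$. We may assume $\mathbf P(A)>0$. Let $\tau_2,\dots,\tau_N$ be the exit times of the other initial paths; they are independent of $B$.

Consider the event that $A$ occurs and that each particle $i\ge2$ dies at $\tau_i\le T$, jumps onto particle $1$, survives until $T$ and ends in $E$. Given $\tau_i=t_i\le T$ for all $i\ge2$, this event has probability $\theta^{N-1}\mathbf E[\mathbf 1_A\prod_iM_{t_i}]$. By convexity of $r\log r$,

$$\mathbf E[\log M_t\mid A]=\frac{\mathbf E[M_t\log M_t]}{\mathbf P(A)}\ge\log\mathbf P(A).$$

Jensen's inequality now gives $\mathbf E[\prod_iM_{t_i}\mid A]\ge\mathbf P(A)^{N-1}$, and the lemma follows. ∎

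**Proposition 3.9.** There is $p>0$ such that, from every $x\in D^N$, the system enters $\mathcal R$ by time $3$ and before $T_\infty$ with probability at least $p$.

*Proof.* We use three stages. Each lasts at most one unit of time and succeeds with a probability bounded below. Choose $L$ so that Brownian motion moves by more than $L\sqrt t$ before time $t$ with probability at most $1/4$. Let $z_*$ be a sufficiently large constant.

*Stage 1: the depths become comparable.* There is $p_0\in(0,1/2]$ such that

$$\mathbf P^y(\tau\le z(y)^{-4})\ge p_0\qquad\text{for all }y\in D.$$

For large depths this is (3.15). For bounded depths it suffices to leave the unit ball. Choose $s_i\le z(x_i)^{-4}$ with $\mathbf P^{x_i}(\tau\le s_i)=p_0$. Relabel the particles so that $T=s_1$ is the largest of these times, and put $z=z(x_1)$.

If $z\ge z_*$ (the *deep case*), let $E=D\cap\mathbb B(x_1,Lz^{-2})$. All depths in $E$ are within $2L$ of $z$.

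If $z<z_*$ (the *shallow case*), let $E=D\setminus\mathbb B(0,r_*)$. Here $r_*>0$ depends only on $z_*$ and $d$, and is so small that $\mathbf P^{x_1}(|B_T|<r_*)\le1/4$.

In both cases $\mathbf P^{x_1}(\tau>T,\ B_T\in E)\ge1/4$. By Lemma 3.8, $X_T\in E^N$ with probability at least $\theta^{N-1}4^{-N}p_0^{N-1}$.

*Stage 2: one particle leaves the boundary.* Call a point of $D$ *free* if it lies in no cell and not in the collar $\{|y|>1-\frac1{2d}\}$. Let $\zeta$ be the first time at which some particle is free.

Before $\zeta$, the particles remain in the finitely many cells, and possibly the collar, that they occupy at the start of this stage. So the system agrees up to $\zeta$ with the one in a smooth domain, which lives forever by Proposition 2.1(i).

On a cell, let $\psi$ be the squared distance to its hole. On the collar, let $\psi$ be the squared distance to the unit sphere. Then $0\le\psi\le1/4$ and $\Delta\psi\ge1$, and $\psi(X^1_t)$ only jumps upward. Itô's formula gives $\mathbf E\zeta\le1/4$, so $\zeta\le1$ with probability at least $3/4$. The range of depths widens by at most $1$ at each end during this stage.

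*Stage 3: the free particle takes over.* Relabel the free particle as particle $1$, and denote its position and depth by $x_1$ and $z$.

In the deep case, take $T=\gamma z^{-4}$, and let $E$ be the set of clear points of $\mathbb B(x_1,Lz^{-2})$. Since $h(x_1)=0$, (3.12) and (3.13) give

$$\mathbf P^{x_1}(\tau>T,\ B_T\in E)\ge\tfrac12$$

for a small fixed $\gamma$ and large $z_*$. All other depths are within $4L+2$ of $z$, so (3.15) bounds each $\mathbf P^{x_i}(\tau\le T)$ from below. Also $E^N\subset\mathcal R$ if $z_*$ is large.

In the shallow case, $x_1$ lies in a fixed compact subset of $D$. Take $T=1$ and $E=K_0$, where $K_0$ is a fixed closed ball on which $h=0$, so small and deep that $K_0^N\subset\mathcal R$. The factors in Lemma 3.8 are bounded below because the Dirichlet heat kernel of $D$ is positive and continuous, and because $D$ is bounded.

In both cases, Lemma 3.8 completes the proof. ∎

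### 3.6 Proof of Theorem 2.2

(i) Propositions 3.7(i) and 3.9 give $\mathbf P^x(T_\infty\le4)\ge p/2$ for all $x\in D^N$. By the Markov property,

$$\mathbf P^x(T_\infty>4n)\le(1-p/2)^n .$$

(ii) By Propositions 3.7(ii) and 3.9, from every $x$ the system enters $K$ by time $4$, and before $T_\infty$, with probability at least $p/2$. From $K$, let all particles move without dying until time $5$. The Dirichlet heat kernel is bounded below on compact subsets of $D\times D$ for times in $[1,5]$. Hence there is $p'>0$ such that

$$\mathbf P^x(T_\infty>5,\ X_5\in\cdot)\ge p'\,\mathrm{Unif}(K_0^N)\qquad\text{for all }x\in D^N.\tag{3.18}$$

The events $\Gamma_n=\{T_\infty-T_n\le5\}$ increase to $\{T_\infty<\infty\}$. For $j\le n$, the strong Markov property and (3.18) give

$$\mathbf P^x(\Gamma_j\mid\mathcal F_{T_n})\le\mathbf P^x(\Gamma_n\mid\mathcal F_{T_n})\le1-p'.$$

Letting $n\to\infty$, Lévy's zero–one law yields $\mathbf 1_{\Gamma_j}\le1-p'$ a.s. Thus every $\Gamma_j$ has probability zero, and $T_\infty=\infty$ a.s.

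Finally, (3.18) is Doeblin's condition, which gives $\pi_N$ and the exponential convergence. ∎

## 4 Conclusion and Discussion

We have characterized the sets of population sizes for which a Brownian Fleming–Viot system can become extinct in a bounded domain. Apart from the survival of two particles, nothing is forced. In particular, survival for one value of $N\ge3$ carries no information about any other value.

The mechanism is visible in the random discharge model. The drift produced by a periodic rate is, to leading order, a rational function of the wavelength, and its extreme pole identifies $N$. Comparing the two walls over a single jump is then enough to carry this drift to a Euclidean domain.

The construction gives no useful bounds on the constants in Theorem 2.2. It also relies on infinitely many holes. Our method therefore does not decide which sets $\mathcal E(D)$ occur for simply connected planar domains, nor the question raised in [1] of non-extinction in polyhedral domains for $N\ge3$.

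## Appendix

### A Proof of Lemma 3.2

**Location of the poles.** The function $\varphi_\theta$ is rational by (3.2) and (3.3). Its poles are among the zeros of the denominators $\omega(k)$ at $s=0$.

For lists with one entry, $\omega$ does not depend on $c$. For the other lists occurring in $\Theta_1$, the possible values of $\sum_an_a^2$ are:

- $1,2,4,5,8$ when $m=2$;
- $2,5,6,8$ when $m=3$;
- $6$ when $m=4$.

So all poles lie in $[-8,0)$. The value $-8$ arises only from the lists $[s\pm2,\mp2]$. These have momentum zero, so they enter only through

$$E_\pm=\ell[s\pm2,\mp2]=\frac c{8\pm4s+c}.$$

Consequently $\Theta_1=A_0+A_+E_++A_-E_-$, where $A_0$ and $A_\pm$ are rational in $(s,c)$ and regular at $(0,-8)$. Differentiating in $s$ gives

$$\varphi_\theta(c)=\frac{32\,\kappa(\theta)}{(c+8)^2}+O\Big(\frac1{|c+8|}\Big),\qquad\kappa(\theta)=(A_+-A_-)\big|_{s=0,\ c=-8}.$$

It suffices to show that $\kappa(\theta)\ne0$.

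**Computation of $\kappa$.** From now on all coefficients are evaluated at $s=0$, $c=-8$. The letter $s$ only marks the first entry of a list.

By linearity, $\kappa$ is obtained from $\Theta_1$ by replacing $\ell$ with the form $\ell'$ that has

$$\ell'[s]=0,\qquad\ell'[s\pm2,\mp2]=\pm1,$$

and obeys (3.3) on all other lists. The recursion gives

$$\ell'[s\pm1,\mp1]=\ell'[s,1,-1]=\ell'[s,2,-2]=0,$$

$$\ell'[s+1,1,-2]=\tfrac49,\qquad\ell'[s-2,1,1]=-\tfrac49,\qquad\ell'[s,1,1,-2]=\tfrac{16}{189}.$$

For $N=3$ the last value is multiplied by $3(1-2\theta)=0$ and is not needed.

Next, (3.3) gives

$$G\mathcal B_q[s]=\frac{[s,q]-[s+q]}{q^2-8}.$$

Applying (3.2), we obtain

$$\begin{aligned}(q^2-8)\,\mathcal B_rG\mathcal B_q[s]={}&2(1-\theta)[s,q,r]+(2\theta-1)[s+q,r]\\&-[s+r,q]-[s,q+r]+[s+q+r].\end{aligned}\tag{A.1}$$

For a list $k$ of momentum $-p$, put $\beta(k)=\ell'\mathcal B_p[k]$ and $g(k)=\ell'\mathcal B_pG[k]$. The first is read off from (3.2). The second satisfies

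$$g(k)=\frac{\beta(k)-8\sum_{a<b}g(k^{ab})}{\omega(k)}.$$

The values are as follows.

| $k$ | $p$ | $\omega(k)$ | $\beta(k)$ | $g(k)$ |
|---|---|---|---|---|
| $[s+2]$ | $-2$ | $4$ | $1$ | $1/4$ |
| $[s,2]$ | $-2$ | $-4$ | $1+2\theta$ | $(1-2\theta)/4$ |
| $[s+1,1]$ | $-2$ | $-6$ | $(8+10\theta)/9$ | $5(1-\theta)/27$ |
| $[s,1,1]$ | $-2$ | $-22$ | $(44+80\theta)/63$ | $(403-778\theta)/2079$ |
| $[s-1]$ | $1$ | $1$ | $0$ | $0$ |
| $[s,-1]$ | $1$ | $-7$ | $0$ | $0$ |
| $[s+1,-2]$ | $1$ | $-3$ | $-(1+8\theta)/9$ | $(1+8\theta)/27$ |
| $[s-2,1]$ | $1$ | $-3$ | $(1+8\theta)/9$ | $-(1+8\theta)/27$ |
| $[s,1,-2]$ | $1$ | $-19$ | $-(12+32\theta)/63$ | $(12+32\theta)/1197$ |

Let $I_{q,r}$ be the value of $g$ on the right side of (A.1). The table gives

$$I_{1,1}=\frac{(1-\theta)(12-262\theta)}{693}+\frac\theta2,$$

$$I_{1,-2}=\frac{2(1-\theta)(12+32\theta)}{1197}+\frac{2\theta(1+8\theta)}{27},$$

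$$I_{-2,1}=\frac{2(1-\theta)(12+32\theta)}{1197}-\frac{2\theta(1+8\theta)}{27}.$$

Therefore

$$\kappa(\theta)=-\frac{I_{1,1}+I_{1,-2}}7-\frac{I_{-2,1}}4=-(1-\theta)\Big(\frac{12+46\theta}{4851}+\frac{66+176\theta}{8379}\Big).$$

This is strictly negative for $0<\theta\le1/2$, which proves the lemma. The expression vanishes at $\theta=1$, that is, for $N=2$, in agreement with Proposition 2.1(ii). ∎
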